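# A short proof of global regularity and modified scattering for the Ionescu–Pusateri capillary wave model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Ionescu and Pusateri on their quasilinear model for two-dimensional capillary waves. The asymptotic equation is proved only in a weak form, which follows from linear stationary phase and Hölder's inequality. Testing it against the increment of the renormalized profile gives convergence in $L^2$. Interpolation then gives uniform convergence and sharp decay. No case analysis of cubic resonances is needed.

## 1. The theorem

Write $\hat h(\xi)=\int e^{-ix\xi}h\,dx$, $\|h\|_r=\|h\|_{L^r(\mathbb R)}$, $\langle y\rangle=(1+y^2)^{1/2}$, $h^+=h$ and $h^-=\bar h$. Functions of $\xi$, such as $\Lambda(\xi)=|\xi|^{3/2}$, also act as Fourier multipliers. Put
$$P=\partial_t+i\Lambda,\qquad S=\tfrac32t\partial_t+x\partial_x,$$
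$$\Pi_m(a_1,\dots,a_n)=(2\pi)^{-n}\int e^{ix(\xi_1+\dots+\xi_n)}m(\xi_1,\dots,\xi_n)\prod_j\hat a_j(\xi_j)\,d\xi_j .$$

Let $\varphi:\mathbb R\to[0,1]$ be even, smooth, supported in $[-8/5,8/5]$ and equal to $1$ on $[-5/4,5/4]$. For $\lambda\in2^{\mathbb Z}$ let $\varphi_\lambda(\xi)=\varphi(\xi/\lambda)-\varphi(2\xi/\lambda)$, and define $h_\lambda$ by $\widehat{h_\lambda}=\varphi_\lambda\hat h$. The model of [IP1] is
$$Pu=\mathcal N:=\Pi_q(u+\bar u,u),\qquad u(0)=u_0,\tag{1}$$
where $q(\theta,\eta)=i\chi(\theta,\eta)|\theta|^{1/2}\eta$ and
$$\chi(\theta,\eta)=\sum_{\lambda\ge2^{-10}}\varphi_\lambda(\eta)\,\varphi\Big(\frac{\theta}{2^{10}\lambda}\Big)\Big(1-\varphi\Big(\frac{2^{11}(\theta+\eta)}{\lambda}\Big)\Big).$$

The normal form $v$ and the profile $f$ are
$$v=u+\sum_\pm\Pi_{b_\pm}(u^\pm,u),\qquad f=e^{it\Lambda}v,$$
where $b_\pm=iq/\Omega_\pm$ and $\Omega_\pm(\theta,\eta)=\Lambda(\theta+\eta)\mp\Lambda(\theta)-\Lambda(\eta)$. The renormalized profile is $g=e^{-i\Theta}f$, where
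$$\Theta(t,\xi)=\gamma(\xi)\int_0^t|\hat f(s,\xi)|^2\frac{ds}{1+s},\qquad \gamma(\xi)=\frac{2(1+\sqrt2)}{3\pi}\,\xi^2\chi(\xi,\xi)\chi(-\xi,2\xi).$$

**Theorem.** *Fix $0<p\le10^{-6}$. Suppose that*
$$\|u_0\|_{H^{10}}+\|x\partial_xu_0\|_{H^2}+\sup_{\lambda\le1}\lambda^{p-1/2}\big(\|(u_0)_\lambda\|_2+\|(x\partial_xu_0)_\lambda\|_2\big)\le\epsilon$$
*with $\epsilon$ sufficiently small. Then (1) has a unique solution $u\in C([0,\infty);H^{10})$, and*
$$\|u\|_{H^{10}}\lesssim\epsilon\langle t\rangle^{p},\qquad \|Su\|_{H^2}\lesssim\epsilon\langle t\rangle^{3p},\qquad\|u\|_{W^{4,\infty}}\lesssim\epsilon\langle t\rangle^{-1/2}.\tag{2}$$
*Modified scattering holds in the form*
$$\sup_\xi\ \langle\xi\rangle^5\,|\hat g(t_2,\xi)-\hat g(t_1,\xi)|\lesssim\epsilon\langle t_1\rangle^{-1/4000},\qquad 0\le t_1\le t_2.\tag{3}$$

Constants may depend on $p$. The hypothesis of [IP1, Theorem 1.1], with parameters $p_1\le p_0$, implies ours with $p=p_0$. So the theorem contains that result. It also contains the precise scattering statement [IP1, Lemma 4.8], which has the same profile and phase and the rate $t^{-p_0}$.

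### Previous work

The only earlier proof of this theorem that I know is the one in [IP1]. It constructs two modified energies and runs a second bootstrap for $\hat f$ in a weighted $L^\infty$ norm. The cubic oscillatory integrals are treated in ten cases, the main one by reference to [IP3]. Three further lemmas control the quartic remainder and its scaling derivative.

The full capillary system is treated by a similar, longer argument in [IP2]. Ifrim and Tataru [IT1] treat it by wave packet testing, under a stronger low-frequency hypothesis. Their general results in [IT2] concern phase-invariant cubic nonlinearities with smooth bounded symbols. These do not cover (1), whose normal form is singular at frequency zero.

### What is new

The contribution is the proof, which rests on three simplifications.

1. **A weak asymptotic equation suffices.** The energy estimates bound $\xi\partial_\xi\hat g$ in $L^2$ by a tiny power of $t$. Weak convergence at a power rate therefore implies uniform convergence. This removes the second bootstrap, the cubic normal forms and the weighted quartic estimates.
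2. **One estimate handles all cubic terms.** For $t\sim T$ we apply the normal form only to frequencies above about $T^{-3/5}$. The quadratic term left over is integrable in time, and above this threshold linear asymptotics are accurate. The cubic term is then computed by multiplying three linear asymptotic formulas.
3. **One linear energy inequality serves for both $u$ and $Su$.** In the energy estimates, the singularity at frequency zero is absorbed by a single application of Hölder's inequality.

Several ingredients are borrowed. Normal forms are due to Shatah [Sh]. Lemma 2 is an operator form of the modified energy of [HITW, IP1]. Lemma 4 adapts an argument of Hayashi and Naumkin [HN]. Evaluating symbols at the stationary frequency follows [AD, St], and the use of test functions is inspired by [IT1, IT2]. Interpolation against a slowly growing norm is used for the quartic remainder in [IP1], and to upgrade $H^{-1}$ convergence for the Hartree equation in [PX].

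No result of these papers is used below. Apart from elementary tools, we quote only the stationary phase formula for a smooth one-dimensional integral.

## 2. Multipliers

We use only the following properties of $\chi$. It is real and smooth, $\chi(-\theta,-\eta)=\chi(\theta,\eta)$, and $|\partial^\alpha\chi|\lesssim|\eta|^{-|\alpha|}$. On its support $|\theta+\eta|\sim|\eta|$, and both are at least $2^{-21}$.

Call a function *high* if its Fourier transform vanishes for $|\xi|<2^{-21}$. Thus $\mathcal N$ and $v-u$ are high. Put $\lambda_0=2^{-30}$ and
$$\|h\|_{s,r}=\sum_\lambda\lambda^s\|h_\lambda\|_r,\qquad \|h\|_X=\|h\|_2+\|x\partial_xh\|_2\sim\|\hat h\|_2+\|\xi\partial_\xi\hat h\|_2 .$$
Integrating $\partial_\xi|\hat h|^2$ from $\xi$ to $\pm\infty$ gives
$$|\xi|\,|\hat h(\xi)|^2\lesssim\|h\|_2\|h\|_X.\tag{4}$$

For $n=2,3$, let $\Sigma^{\alpha_1,\dots,\alpha_n}$ be the class of symbols $m$, smooth where no $\xi_j$ vanishes, such that:

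- $m$ is supported where $1+\sum_j|\xi_j|\lesssim|\xi_n|\sim|\xi_1+\dots+\xi_n|$;
- $m$ and all its iterated derivatives by the fields $\xi_j\partial_{\xi_j}$ are $O(\prod_j|\xi_j|^{\alpha_j})$.

For example, $q\in\Sigma^{1/2,1}$.

**Lemma 1.** *Let $m\in\Sigma^{\alpha_1,\dots,\alpha_n}$ and $1/r=\sum1/r_j$, with $r,r_j\in[1,\infty]$. Then*
$$\|\Pi_m(a_1,\dots,a_n)\|_{s,r}\lesssim\|a_n\|_{s+\alpha_n,r_n}\prod_{j<n}\|a_j\|_{\alpha_j,r_j},$$
$$\|\Pi_m(a_1,\dots,a_n)\|_{H^s}\lesssim\|a_n\|_{H^{s+\alpha_n}}\prod_{j<n}\|a_j\|_{\alpha_j,\infty}.$$

*Proof.* Fix $\zeta\in C_c^\infty(\mathbb R\setminus\{0\})$ equal to $1$ for $1/2\le|\xi|\le2$. Define $K=K_{\lambda_1,\dots,\lambda_n}$ by $\hat K=m\prod_j\zeta(\xi_j/\lambda_j)$. Then
$$\Pi_m(a_1,\dots,a_n)=\sum_{\lambda_1,\dots,\lambda_n}\int K(y)\prod_j(a_j)_{\lambda_j}(x-y_j)\,dy,\qquad |K(y)|\lesssim\prod_j\frac{\lambda_j^{\alpha_j+1}}{\langle\lambda_jy_j\rangle^{3}},\tag{5}$$
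where the bound follows by rescaling and integrating by parts. Each summand has frequency $\sim\lambda_n\gtrsim1$. Apply Hölder's inequality and, for the second estimate, almost orthogonality in $\lambda_n$. ∎

**Division by $\Omega_\pm$.** If $m\in\Sigma^{\alpha,\beta}$, then
$$m_\pm:=im/\Omega_\pm\in\Sigma^{\alpha-1,\beta-1/2}.$$
Indeed, $\Omega_\pm=|\eta|^{3/2}\omega_\pm(\theta/\eta)$ with $\omega_\pm(s)=|1+s|^{3/2}-1\mp|s|^{3/2}$. One of the numbers $1,|s|,|1+s|$ is the sum of the other two, and $(a+b)^{3/2}>a^{3/2}+b^{3/2}$ for $a,b>0$. So $\omega_\pm(s)\neq0$ for $s\ne0,-1$. Also $\omega_\pm(s)/s\to3/2$ as $s\to0$. Hence $s/\omega_\pm(s)$ and its $s\partial_s$ derivatives are bounded on compact subsets of $\mathbb R\setminus\{-1\}$, which proves the claim.

To such a symbol $m$ we associate the operators
$$M[a]w=\Pi_m(a+\bar a,w),\qquad M^\natural[a]w=\sum_\pm\Pi_{m_\pm}(a^\pm,w).$$
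Taking Fourier transforms gives
$$P(M^\natural[a]w)=-M[a]w+M^\natural[Pa]w+M^\natural[a]Pw,\tag{6}$$
$$S\,\Pi_m(a,w)=\Pi_m(Sa,w)+\Pi_m(a,Sw)-\Pi_{(\theta\partial_\theta+\eta\partial_\eta)m}(a,w).\tag{7}$$
Also $PS=(S+\frac32)P$, and $S$ commutes with $e^{it\Lambda}$.

For $m=q$ we call these two operators $Q$ and $B$. Thus $\mathcal N=Q[u]u$ and $v=u+B[u]u$. For $m=(\frac32-\theta\partial_\theta-\eta\partial_\eta)q\in\Sigma^{1/2,1}$ we call them $\tilde Q$ and $\tilde B$. The symbols of $B$ and $\tilde B$ lie in $\Sigma^{-1/2,1/2}$.

## 3. Energy estimates

Until Section 6 we replace $\chi$ by $\chi(\theta,\eta)\varphi(\eta/\nu)$, with $\nu\ge1$. This cutoff has the properties listed in Section 2 uniformly in $\nu$, so all estimates below are uniform in $\nu$.

The nonlinearity now involves only bounded frequencies. By Lemma 1 and (7), $e^{it\Lambda}u$ solves an ODE in the Banach space $\{h\in H^{10}:x\partial_xh\in H^2\}$, whose right side is smooth and is Lipschitz on bounded sets. This gives a local solution and justifies the time differentiations below.

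Put $\delta=\epsilon^{1/2}$. We work on an interval $[0,T_*]$ on which
$$\|u(t)\|_{W^{4,\infty}}\le\delta\langle t\rangle^{-1/2},\tag{8}$$
and prove (2) and (3) there. By (8) and Lemma 1,
$$\|u\|_{s,\infty}\lesssim\delta\langle t\rangle^{-1/2}\quad(0<s<4),\qquad\|\mathcal N\|_{s,\infty}\lesssim\delta^2\langle t\rangle^{-1}\quad(0<s<3).\tag{9}$$

**Lemma 2.** *Let $s\in\{2,10\}$ and $Pw=Q[u]w+F$. There is an energy $E(t)\sim\|w(t)\|_{H^s}^2$ such that*
$$E'\lesssim\delta^2\langle t\rangle^{-1}E+\|F\|_{H^s}E^{1/2}.$$

*Proof.* Norms, inner products and adjoints in this proof are those of $H^s$, with Fourier weight $\rho(\xi)=\langle\xi\rangle^{2s}$. We have $Q[u]+Q[u]^*=R[u]$, where $R$ has the symbol
$$\sigma=i|\theta|^{1/2}\Big(\chi(\theta,\eta)\eta-\frac{\rho(\eta)}{\rho(\eta+\theta)}\chi(-\theta,\eta+\theta)(\eta+\theta)\Big)\in\Sigma^{3/2,0}.\tag{10}$$
The membership holds because the bracket vanishes at $\theta=0$ and its derivatives of order $j$ are $O(|\eta|^{1-j})$. Hence $\sigma_\pm\in\Sigma^{1/2,-1/2}$.

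Set $\mathcal M=R^\natural[u]$ and
$$E=\|w\|^2+\operatorname{Re}\langle\mathcal Mw,w\rangle .$$
By Lemma 1 and (9), $\mathcal M$ and $R[u]$ have operator norm $O(\delta\langle t\rangle^{-1/2})$. So $E\sim\|w\|^2$. By (6), the terms $\langle R[u]w,w\rangle$ cancel in $E'$, leaving
$$E'=\operatorname{Re}\big\langle\big(R^\natural[\mathcal N]+R[u]\mathcal M+[\mathcal M,Q[u]]\big)w,w\big\rangle+O(\|F\|\|w\|).$$
The first two operators have norm $O(\delta^2\langle t\rangle^{-1})$.

The commutator applied to $w$ is $\sum_\pm\Pi_{\ell_\pm}(u^\pm,u+\bar u,w)$, where
$$\ell_\pm=\sigma_\pm(\theta_1,\eta+\theta_2)q(\theta_2,\eta)-q(\theta_2,\eta+\theta_1)\sigma_\pm(\theta_1,\eta).$$
Both products lie in $\Sigma^{1/2,1/2,1/2}$, and their difference gains a factor $(|\theta_1|+|\theta_2|)/|\eta|$ in all the symbol bounds. This is trivial where the factor exceeds $1/2$. Elsewhere, compare each product with $\sigma_\pm(\theta_1,\eta)q(\theta_2,\eta)$ by the fundamental theorem of calculus.

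Using the partition of unity $|\theta_j|/(|\theta_1|+|\theta_2|)$, we get $\ell_\pm\in\Sigma^{3/2,1/2,0}+\Sigma^{1/2,3/2,0}$. So the commutator also has norm $O(\delta^2\langle t\rangle^{-1})$. ∎

Taking $w=u$ and $F=0$ gives $\|u\|_{H^{10}}\lesssim\epsilon\langle t\rangle^{C\delta^2}\le\epsilon\langle t\rangle^p$, the first bound in (2).

Let $z=Su$. Both $Pu$ and $Pz=(S+\frac32)\mathcal N$ are high, so $u_\lambda$ and $z_\lambda$ evolve linearly for $\lambda\le\lambda_0$. Therefore
$$\begin{aligned}\|u_\lambda\|_2+\|z_\lambda\|_2&\le\epsilon\lambda^{1/2-p}&&(\lambda\le\lambda_0),\\ \|u_\lambda\|_2&\lesssim\epsilon\langle t\rangle^p\min(\lambda^{1/2-p},\lambda^{-10})&&(\text{all }\lambda).\end{aligned}\tag{11}$$
In particular $\|u\|_{-1/2,\infty}$ and $\|z\|_{-1/2,\infty}$ are finite. This justifies (6) and (7) for the singular symbols below: cut out a neighbourhood of $\theta=0$ and let it shrink.

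**Lemma 3.** *Let $\|a\|_*=\|a\|_2+\langle t\rangle^{3p}\sup_{\lambda\le\lambda_0}\lambda^{p-1/2}\|a_\lambda\|_2$. Then*
$$\|B[a]u\|_{H^3}\lesssim\delta\langle t\rangle^{-1/2}\|a\|_*,\qquad\|B[a]\mathcal N\|_{H^2}\lesssim\delta^2\langle t\rangle^{-1}\|a\|_*,$$
*and the same holds for $\tilde B$.*

*Proof.* Let $1/r_1=1/2-2p$ and $1/r_2=2p$. Put $a'=\sum_{\lambda\le\lambda_0}a_\lambda$. Then $\|a-a'\|_{-1/2,2}\lesssim\|a\|_2$. By Bernstein's inequality,
$$\|a'\|_{-1/2,r_1}\lesssim\sum_{\lambda\le\lambda_0}\lambda^{2p-1/2}\|a_\lambda\|_2\lesssim\langle t\rangle^{-3p}\|a\|_* .$$
So Lemma 1 gives
$$\|B[a]h\|_{H^s}\lesssim\|a\|_*\big(\|h\|_{s+1/2,\infty}+\langle t\rangle^{-3p}\|h\|_{s+1/2,r_2}\big).$$
Since $\|u_\lambda\|_{r_2}\le\|u_\lambda\|_\infty^{1-4p}\|u_\lambda\|_2^{4p}$, the first bound in (9) holds with $r_2$ in place of $\infty$, at the cost of a factor $\langle t\rangle^{3p}$. By Lemma 1 so does the second. Now take $h=u$ and $h=\mathcal N$. ∎

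**The bound for $Su$.** By (7),
$$Pz=Q[u]z+Q[z]u+\tilde Q[u]u.$$
Set $w=z+B[z]u+\tilde B[u]u$. By (6), $Pw=Q[u]w+F$ with
$$F=Q[u](z-w)+B[Pz]u+B[z]\mathcal N+\tilde B[\mathcal N]u+\tilde B[u]\mathcal N .$$
Let $Y=\|z\|_{H^2}+\epsilon\langle t\rangle^{3p}$. Since $\mathcal N$ and $Pz$ are high, (11) and Lemma 1 give
$$\|u\|_*\lesssim\epsilon\langle t\rangle^{3p},\quad\|\mathcal N\|_*\lesssim\delta\epsilon\langle t\rangle^{-1/2+p},\quad\|z\|_*\lesssim Y,\quad\|Pz\|_*\lesssim\delta\langle t\rangle^{-1/2}Y .$$
Lemmas 1 and 3 now give
$$\|w-z\|_{H^3}\lesssim\delta\langle t\rangle^{-1/2}Y,\qquad \|F\|_{H^2}\lesssim\delta^2\langle t\rangle^{-1}Y.$$
In particular $Y\lesssim\|w\|_{H^2}+\epsilon\langle t\rangle^{3p}$. Lemma 2 with $s=2$ yields
$$E'\lesssim\delta^2\langle t\rangle^{-1}\big(E+\epsilon^2\langle t\rangle^{6p}\big),\qquad E(0)\lesssim\epsilon^2 .$$
By Gronwall's inequality, $\|w\|_{H^2}+\|z\|_{H^2}\lesssim\epsilon\langle t\rangle^{3p}$. This is the second bound in (2).

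**Bounds for the profile.** For $\lambda\le\lambda_0$, (8), (11) and Bernstein's inequality give
$$\|u_\lambda\|_\infty\lesssim(\delta\langle t\rangle^{-1/2})^{2/5}(\epsilon\lambda^{1-p})^{3/5}.$$
Hence $\|u\|_{-1/2,\infty}\lesssim\delta\langle t\rangle^{-1/5}$. So $B[u]$ is uniformly bounded from $H^{s+1/2}$ to $H^s$, and Lemmas 1 and 3 give
$$\|v-u\|_{3,\infty}\lesssim\epsilon\langle t\rangle^{-7/10},\qquad\|v-u\|_2\lesssim\epsilon\langle t\rangle^{-1/2+3p}.\tag{12}$$

By (6), (7) and the homogeneity of $\Omega_\pm$,
$$Pv=B[\mathcal N]u+B[u]\mathcal N,\qquad Sv=w+B[u]z,\qquad x\partial_xf=e^{it\Lambda}\big(Sv-\tfrac32tPv\big).$$
Lemma 3 gives $\|Pv\|_{H^2}\lesssim\epsilon\langle t\rangle^{-1+3p}$. Thus
$$\|f\|_{H^{19/2}}+\|x\partial_xf\|_{H^{3/2}}\lesssim\epsilon\langle t\rangle^{3p}.$$
Also $\hat f=\hat u_0$ for $|\xi|<2^{-21}$. Using (4) on each dyadic piece, we conclude that
$$\begin{aligned}\|f_\lambda\|_X&\lesssim\epsilon\langle t\rangle^{3p}\min(\lambda^{1/2-p},\lambda^{-3/2}),\\ |\hat f(t,\xi)|&\lesssim\epsilon\langle t\rangle^{3p}\min(|\xi|^{-p},|\xi|^{-6}).\end{aligned}\tag{13}$$

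## 4. The weak asymptotic equation

For $t>0$, let $\xi=\xi(x/t)$ solve $x=t\Lambda'(\xi)$, and define
$$U_th(x)=\big(2\pi it\Lambda''(\xi)\big)^{-1/2}e^{it\Lambda(\xi)/2}\,\hat h(\xi).$$
A change of variables shows that $U_t$ is unitary on $L^2$.

**Lemma 4.** *Let $\hat h$ be supported in $\lambda/2\le|\xi|\le2\lambda$, and put $\tau=t\lambda^{3/2}$. Then*
$$\begin{aligned}\|e^{-it\Lambda}h\|_\infty+\|U_th\|_\infty&\lesssim t^{-1/2}\lambda^{-1/4}\|h\|_X,\\ \|e^{-it\Lambda}h-U_th\|_\infty&\lesssim\langle\tau\rangle^{-1/4}\,t^{-1/2}\lambda^{-1/4}\|h\|_X,\\ \|e^{-it\Lambda}h-U_th\|_2&\lesssim\langle\tau\rangle^{-1/8}\|h\|_X.\end{aligned}$$

*Proof.* By scaling, take $\lambda=1$ and $\|h\|_X=1$. Then $\|\langle x\rangle h\|_2\lesssim1$. The bound for $U_th$ follows from (4), so the first estimate follows from the second. For $t\le1$ the second follows from Bernstein's inequality.

For $t\ge1$ write $e^{-it\Lambda}h=\mathcal K_t*h$, where $\widehat{\mathcal K_t}=e^{-it\Lambda}\zeta$ with $\zeta$ as in Lemma 1. Stationary phase [H, §7.7] gives, uniformly in $x$,
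$$\mathcal K_t(x)=t^{-1/2}e^{it\phi(x/t)}A(x/t)+O(t^{-3/2}).$$
Here $\phi(y)=\frac4{27}|y|^3$, and $A\in C_c^\infty$ is defined by $A(\Lambda'(\xi))=(2\pi i\Lambda''(\xi))^{-1/2}\zeta(\xi)$. Note that $\phi(x/t)=\Lambda(\xi)/2$ and $\phi'(x/t)=\xi$. By Taylor's formula,
$$\mathcal K_t(x-y)=t^{-1/2}e^{it\phi(x/t)}A(x/t)e^{-iy\xi}+O\big(t^{-1/2}\min(1,\langle y\rangle^2/t)\big).$$
Integrate against $h(y)$. The main term is $U_th$, and the error is $O(t^{-3/4})$ by Cauchy–Schwarz. This proves the second estimate.

Finally, both operators are isometries, and $U_th$ is supported in $|x|\lesssim t$. Hence
$$\|e^{-it\Lambda}h-U_th\|_2^2=2\operatorname{Re}\langle U_th-e^{-it\Lambda}h,U_th\rangle\lesssim\langle t\rangle^{-1/4}t^{-1/2}\|U_th\|_1\lesssim\langle t\rangle^{-1/4}.\qquad∎$$

For the rest of this section, fix $T\ge1$ and let $t\in[T,2T]\cap[0,T_*]$. Put
$$\mu=\lambda_0T^{-3/5},\qquad h^\flat=\sum_{\lambda\le\mu}h_\lambda,\qquad h^\sharp=h-h^\flat.$$

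Since $\overline{\Pi_q(a_1,a_2)}=\Pi_q(\bar a_1,\bar a_2)$, the cubic term has the form
$$\mathcal C(a_1,a_2,a_3):=B\big[Q[a_1]a_2\big]a_3+B[a_1]Q[a_2]a_3=\sum_{\iota,\kappa=\pm}\Pi_{c_{\iota\kappa}}(a_1^\iota,a_2^\kappa,a_3),$$
where
$$c_{\iota\kappa}=b_\kappa(\xi_1+\xi_2,\xi_3)\,q(\xi_1,\xi_2)+b_\iota(\xi_1,\xi_2+\xi_3)\,q(\xi_2,\xi_3).$$
The second product lies in $\Sigma^{-1/2,1/2,3/2}$. The first lies in the smaller class $\Sigma^{1/2,1/2,1/2}$, because $|\xi_1+\xi_2|\sim|\xi_2|$ on its support.

**Lemma 5.** *We have $\mathcal C(v^\sharp,v,v)=t^{-1}U_tG+O_{L^2}(\epsilon T^{-1-1/90})$, where*
$$\hat G=i\gamma|\hat f|^2\hat f+\sum_\pm e^{\pm it\Lambda}\gamma_\pm\big((\hat f)^\pm\big)^2\hat f .$$
*The functions $\gamma_\pm(\xi)$ vanish for $|\xi|<2^{-21}$ and satisfy $|\gamma_\pm|+|\xi\gamma_\pm'|\lesssim\xi^2$. The same is true of $\gamma$.*

*Proof.* Expand $\mathcal C(v^\sharp,v,v)$ by (5). Up to conjugation, the three factors are $e^{-it\Lambda}h_j$, where $h_j=f_{\lambda_j}(\cdot-y_j)$, with $f^\sharp$ in place of $f$ when $j=1$. They satisfy
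$$\|h_j\|_X\lesssim\langle\lambda_jy_j\rangle\|f_{\lambda_j}\|_X,$$
and the weights $\langle\lambda_jy_j\rangle$ are integrable against the kernel bound in (5).

Replace each $e^{-it\Lambda}h_j$ by $U_th_j$, one at a time. Estimate the first factor in $L^2$ and the other two in $L^\infty$. By Lemma 4, the total error in $L^2$ is at most a constant times
$$t^{-9/8}\sum_{\lambda_1\gtrsim\mu,\ \lambda_2,\ \lambda_3}\lambda_1^{-1/2}\lambda_2^{1/4}\lambda_3^{5/4}\prod_{j=1}^3(1+\lambda_j^{-3/16})\|f_{\lambda_j}\|_X .$$
By (13) the sums in $\lambda_2$ and $\lambda_3$ converge, and the error is
$$\lesssim\epsilon^3T^{-9/8+9p}\mu^{-3/16-p}\lesssim\epsilon^3T^{-81/80+10p}\le\epsilon T^{-1-1/90}.$$

Translating $h$ by $y$ multiplies $U_th$ by $e^{-iy\xi}$. So after the replacement, the $y$ integral in (5) evaluates $\hat K$ at $(\iota\xi,\kappa\xi,\xi)$. The main term is therefore
$$\sum_{\iota,\kappa}c_{\iota\kappa}(\iota\xi,\kappa\xi,\xi)\,(U_tf^\sharp)^\iota(U_tf)^\kappa\,U_tf .$$
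These coefficients vanish for $|\xi|<2^{-21}$, so $f^\sharp$ may be replaced by $f$.

Since $q$ vanishes near $\theta+\eta=0$, we have $c_{+-}(\xi,-\xi,\xi)=0$ and
$$c_{-+}(-\xi,\xi,\xi)=b_-(-\xi,2\xi)q(\xi,\xi)=i(1+\sqrt2)\chi(-\xi,2\xi)\chi(\xi,\xi)|\xi|^{3/2}=2\pi i\Lambda''\gamma .$$
The definition of $U_t$ now gives the claim, with $\gamma_\pm=\pm c_{\pm\pm}(\pm\xi,\pm\xi,\xi)/(2\pi i\Lambda'')$. ∎

**Proposition 6.** *Let $\tilde f=e^{it\Lambda}(u+B[u^\sharp]u)$. Then $\|\tilde f-f\|_2\lesssim\epsilon T^{-1/2+3p}$. For every high $\psi\in X$,*
$$\big|\langle\partial_t\tilde f-i(\partial_t\Theta)\tilde f,\psi\rangle_{L^2}\big|\lesssim\epsilon T^{-1-1/90}\|\psi\|_X .$$

*Proof.* The first claim is Lemma 3 with $a=u^\flat$.

Let $\mathcal N_0=Q[u^\flat]u$. Since $Pu^\sharp=\mathcal N$, (6) gives
$$e^{-it\Lambda}\partial_t\tilde f=\mathcal N_0+B[\mathcal N_0]u+\mathcal C(u^\sharp,u,u).$$
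By Lemmas 1 and 3 and by (11), the first two terms have $L^2$ norm
$$\lesssim\|u^\flat\|_{1/2,2}\|u\|_{1,\infty}\lesssim\epsilon\mu^{1-p}T^{-1/2}\lesssim\epsilon T^{-11/10+p}.$$

Next, $v^\sharp-u^\sharp=v-u$, so
$$\mathcal C(v^\sharp,v,v)-\mathcal C(u^\sharp,u,u)=\mathcal C(v-u,v,v)+\mathcal C(u^\sharp,v-u,v)+\mathcal C(u^\sharp,u,v-u).$$
Lemma 1 gives
$$\|\mathcal C(a_1,a_2,a_3)\|_2\lesssim\|a_1\|_{-1/2,2}\|a_2\|_{1/2,\infty}\|a_3\|_{3/2,\infty}.$$
By (11), $\|u^\sharp\|_{-1/2,2}\lesssim\epsilon T^{2p}$. As $v-u$ is high, (9) and (12) show that the difference above is $O_{L^2}(\epsilon T^{-6/5+2p})$. Lemma 5 therefore yields
$$\langle\partial_t\tilde f,\psi\rangle=t^{-1}\langle U_tG,e^{-it\Lambda}\psi\rangle+O(\epsilon T^{-1-1/90}\|\psi\|_2).$$

By (13), $\|G\|_2\lesssim\epsilon T^{9p}$. Summing Lemma 4 over $\lambda\gtrsim1$ gives $\|e^{-it\Lambda}\psi-U_t\psi\|_2\lesssim T^{-1/8}\|\psi\|_X$. Since $U_t$ is unitary,
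$$\langle U_tG,e^{-it\Lambda}\psi\rangle=\langle G,\psi\rangle+O(\epsilon T^{-1/8+9p}\|\psi\|_X).$$

In the two oscillating terms of $\langle G,\psi\rangle$, integrate by parts once in $\xi$. They are bounded by
$$t^{-1}\Big\|\partial_\xi\Big(\frac{\gamma_\pm}{\Lambda'}\big((\hat f)^\pm\big)^2\hat f\,\overline{\hat\psi}\Big)\Big\|_1\lesssim\epsilon T^{-1+9p}\|\psi\|_X .$$
Here two undifferentiated factors $\hat f$ are bounded pointwise by (13), and the other two factors are taken in $L^2$.

The remaining term is $it^{-1}\gamma|\hat f|^2\hat f$. By the first claim and (13), it differs from the Fourier transform of $i(\partial_t\Theta)\tilde f$ by $O_{L^2}(\epsilon T^{-3/2+9p})$. ∎

## 5. Modified scattering and decay

**Proof of (3).** Let $T\ge1$ and $T\le t_1\le t_2\le\min(2T,T_*)$. By (13), $\|\xi\partial_\xi\Theta(t)\|_2\lesssim T^{6p}$ for $t\le t_2$. Since $\Theta=0$ for $|\xi|<2^{-21}$, (4) gives
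$$\|e^{\pm i\Theta}h\|_X\lesssim T^{6p}\|h\|_X .$$

Put
$$\Delta=g(t_2)-g(t_1),\qquad\psi(t)=e^{i\Theta(t)}\Delta .$$
Both functions are high, and $\|\Delta\|_X\lesssim\epsilon T^{9p}$ and $\|\psi\|_X\lesssim\epsilon T^{15p}$. Since $\langle g,\Delta\rangle=\langle f,\psi\rangle$, Proposition 6 gives
$$\|\Delta\|_2^2=\langle f-\tilde f,\psi\rangle\Big|_{t_1}^{t_2}+\int_{t_1}^{t_2}\langle\partial_t\tilde f-i(\partial_t\Theta)\tilde f,\psi\rangle\,dt\lesssim\epsilon^2T^{-1/100}.$$

By (4), $|\hat\Delta|\lesssim\epsilon T^{-1/500}$. By (13), $\langle\xi\rangle^6|\hat\Delta|\lesssim\epsilon T^{3p}$. Hence
$$\langle\xi\rangle^5|\hat\Delta|=\big(\langle\xi\rangle^6|\hat\Delta|\big)^{5/6}|\hat\Delta|^{1/6}\lesssim\epsilon T^{-1/4000}.$$
Increments over subintervals of $[0,1]$ are also high, so they are bounded directly by (13). Summing over dyadic time intervals proves (3) on $[0,T_*]$.

Since $|\hat f|=|\hat g|$, combining (3) with (13) at $t=0$ gives the uniform bound
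$$|\hat f(t,\xi)|\lesssim\epsilon\min(|\xi|^{-p},|\xi|^{-5}).\tag{14}$$

**Proof of the decay estimate.** For $t\le1$ use the $H^{10}$ bound. For $t\ge1$ we estimate $\sum_\lambda\langle\lambda\rangle^4\|u_\lambda\|_\infty$.

By (11) and Bernstein's inequality, the frequencies $\lambda\notin[t^{-1},t^{1/10}]$ contribute $O(\epsilon t^{-11/20+p})$.

For the other frequencies write
$$u_\lambda=U_tf_\lambda+(e^{-it\Lambda}-U_t)f_\lambda+(u-v)_\lambda .$$
By (14) and Lemma 4,
$$\|u_\lambda\|_\infty\lesssim\epsilon t^{-1/2}\lambda^{1/4}\min(\lambda^{-p},\lambda^{-5})+t^{-3/4}\lambda^{-5/8}\|f_\lambda\|_X+\|(u-v)_\lambda\|_\infty .$$
Multiply by $\langle\lambda\rangle^4$ and sum over $t^{-1}\le\lambda\le t^{1/10}$. By (12) and (13), the three terms contribute $O(\epsilon t^{-1/2})$, $O(\epsilon t^{-9/16+3p})$ and $O(\epsilon t^{-3/5})$ respectively. This proves the last bound in (2).

## 6. End of the proof

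**Global solutions of the truncated equation.** Since $\epsilon\ll\delta$, the decay estimate strictly improves (8). By continuity, (2) and (3) hold throughout the lifespan of the truncated solution $u^\nu$. Moreover
$$\|x\partial_xe^{it\Lambda}u\|_{H^2}\le\|Su\|_{H^2}+\tfrac32t\|\mathcal N\|_{H^2}.$$
So the solution of the ODE stays bounded on bounded intervals, and $u^\nu$ is global.

**Convergence and uniqueness.** For $\nu<\nu'$, the difference $d=u^\nu-u^{\nu'}$ satisfies
$$Pd=Q^\nu[u^\nu]d+Q^\nu[d]u^{\nu'}+(Q^\nu-Q^{\nu'})[u^{\nu'}]u^{\nu'},\qquad d(0)=0.$$
On a bounded time interval, Lemma 1 bounds the last two terms in $H^2$ by $C(\|d\|_{H^2}+\nu^{-1})$. By (10),
$$\frac d{dt}\|d\|_{H^2}^2\le C(\|d\|_{H^2}^2+\nu^{-2}).$$
Thus $u^\nu$ converges in $H^2$, and by interpolation in $H^9$, locally uniformly in time. The limit $u$ solves (1), and it satisfies (2) by weak lower semicontinuity. The same difference estimate, without the last term, gives uniqueness in $C([0,T];H^{10})$.

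**Scattering for the limit.** Since $u^\nu-u$ is high, Lemma 1 gives $f^\nu\to f$ in $L^2$, locally uniformly in time. By (4) and (13), $\hat f^\nu(t,\xi)\to\hat f(t,\xi)$ for each $\xi\neq0$, again locally uniformly in time. So $\hat g^\nu\to\hat g$ pointwise, and (3) passes to the limit.

**Continuity in $H^{10}$.** The solution is weakly continuous in $H^{10}$. Formula (10) and the bound for $R[u]$ hold uniformly for the weights $\rho=\langle\xi\rangle^{20}\langle\xi/k\rangle^{-4}$, $k\ge1$. Hence
$$\Big|\frac d{dt}\int\rho\,|\hat u|^2\,d\xi\Big|\lesssim\|u\|_{H^{10}}^3 .$$
Letting $k\to\infty$ shows that $\|u(t)\|_{H^{10}}$ is continuous. Therefore $u\in C([0,\infty);H^{10})$, and the theorem is proved. ∎
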